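\documentclass{amsart}
\usepackage{amssymb,amsmath,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Alt}{\mathcal{L}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\kac}{\mathtt{a}}
\newcommand{\Dy}{\mathsf{D}}
\DeclareMathOperator{\PH}{PH}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\DT}{DT}

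\title[Pure rings and a conjecture of Hausel]{Pure rings of moduli spaces of bundles, Kac polynomials, and a conjecture of Hausel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hausel conjectured that the moduli space of stable bundles of coprime rank $r$ and degree $d$ on a curve has the same pure ring as the corresponding moduli space of Higgs bundles, so that this ring is independent of $d$. We show that in every genus $g\geq 2$ the conjecture is true for $r\leq 4$ and false for $r\geq 5$. In fact the relations in the pure ring of the moduli space of bundles determine $\pm d$ modulo $r$. The positive part uses the purity theorem of Schiffmann and Vasserot.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Pure rings}
Let $\Sigma$ be a smooth projective complex curve of genus $g\geq 2$, and let $r\geq 2$ and $d$ be coprime integers. We write $\N_{r,d}$ for the moduli space of stable bundles on $\Sigma$ of rank $r$ with a fixed determinant of degree $d$, and $\M_{r,d}\supset \N_{r,d}$ for the moduli space of stable Higgs bundles with the same determinant and trace-free Higgs field. The universal projective bundle, restricted to a point of $\Sigma$, has rational characteristic classes $a_2,\ldots,a_r$. The subrings that they generate in the cohomology of the two spaces are called the \emph{pure rings}. We denote them by
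\[
\PH(\N_{r,d})=S/I_{r,d},\qquad \PH(\M_{r,d})=S/J_{r,d},\qquad S=\Q[a_2,\ldots,a_r],
\]
and grade them by half the cohomological degree. Restriction gives a surjection
\begin{equation}
\label{restr}
\PH(\M_{r,d})\longrightarrow \PH(\N_{r,d}).
\end{equation}

The ring $\PH(\N_{r,d})$ contains the Pontryagin classes of $\N_{r,d}$, and has been studied for this reason since the work of Newstead. In rank two it is $\Q[a_2]/(a_2^g)$, by Thaddeus \cite{Tha92} and Kirwan \cite{Kir92}. In arbitrary rank, Earl and Kirwan \cite{EK99} deduced from the Jeffrey--Kirwan formula \cite{JK98} that its top nonzero degree is
\[
D\coloneqq r(r-1)(g-1).
\]

\subsection{Character varieties and Kac polynomials}
Nonabelian Hodge theory identifies $\M_{r,d}$ with a twisted character variety. By Markman's generation theorem \cite{Mar02} and Shende's calculation of weights \cite{She17}, the ring $\PH(\M_{r,d})$ is the pure part of the cohomology of the twisted $\mathrm{GL}_r$ character variety; see also \cite{HRV08}. The character varieties for different $d$ are Galois conjugate, together with their universal projective bundles, so the ideal $J_{r,d}$ does not depend on $d$.

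Let $\kac_{g,r}(q)$ be the Kac polynomial of the quiver with one vertex and $g$ loops, in dimension $r$. In \cite{Hau05} Hausel conjectured the following.
\begin{enumerate}
\item[(H1)] The two pure rings are isomorphic, i.e.\ \eqref{restr} is injective.
\item[(H2)] In particular $\PH(\N_{r,d})$ is independent of $d$, although the full cohomology of $\N_{r,d}$ is not.
\item[(H3)] The common Hilbert series is $q^{(g-1)r^2+1}\kac_{g,r}(q^{-1})$.
\end{enumerate}
We have written (H3) in the form given to it in \cite{HRV08}. The case $r=2$ follows from the work of Hausel and Thaddeus \cite{HT03}. For the Higgs moduli space, (H3) is the purity conjecture of Hausel and Rodriguez-Villegas, which was recently proved using BPS Lie algebras.

\begin{theorem}[Schiffmann--Vasserot \cite{SV26}]
\label{SV}
The Hilbert series of $\PH(\M_{r,d})$ is $q^{(g-1)r^2+1}\kac_{g,r}(q^{-1})$.
\end{theorem}

In this paper we settle the remaining part of the conjecture, which concerns $\N_{r,d}$.

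\subsection{Results}
\begin{thmx}[Theorem \ref{main}]
\label{ThmA}
In every genus $g\geq 2$, Hausel's conjecture holds in rank $r$ if and only if $r\leq 4$. More precisely, \eqref{restr} is an isomorphism if $r\leq 4$. It is not injective if $r\geq 6$, or if $r=5$ and $d\equiv\pm1 \bmod 5$.
\end{thmx}

The only pairs for which we do not decide whether \eqref{restr} is injective are those with $r=5$ and $d\equiv \pm 2$. In all the cases in which we prove that it is not, the kernel appears one degree below the top. There (H3) predicts a space of dimension $\lfloor (r-1)/2\rfloor$, and the true answer is the following.

\begin{thmx}[Theorem \ref{depthone}]
\label{ThmB}
For $r\geq 3$ we have
\[
\dim \PH^{D-1}(\N_{r,d})=\begin{cases}1&\text{if } d\equiv\pm 1 \bmod r,\\ 2&\text{otherwise.}\end{cases}
\]
Moreover $I_{r,d}\subset I_{r,1}$ for all $d$, and $I_{r,d}=I_{r,d'}$ if and only if $d'\equiv\pm d \bmod r$.
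\end{thmx}

The proof of Theorem \ref{ThmB} does not use Theorem \ref{SV}. On its own, Theorem \ref{ThmB} refutes (H3) for all $r\geq 5$, and refutes (H2), and hence (H1), for $r=5$ and all $r\geq 7$. In Example \ref{five} we write down a polynomial that vanishes on $\N_{5,1}$ but not on $\N_{5,2}$. The gap between the two rings grows with the rank:

\begin{thmx}[Theorem \ref{growth}]
For all $r,d,g$, the dimension of $\PH^{D-j}(\N_{r,d})$ is at most the coefficient of $q^j$ in $\prod_{k\geq 1}(1-q^k)^{-2}$. By contrast, for fixed $g$ and $1\leq j\leq 2g-2$,
\[
\dim\PH^{D-j}(\M_{r,d})\sim r^j/(j+1)!\qquad\text{as } r\to\infty.
\]
\end{thmx}

Like Earl and Kirwan, we start from the Jeffrey--Kirwan formula. We use it to present the dual of $\PH(\N_{r,d})$ as a quotient of an $S$-module $\K_d$ of rational functions which does not depend on the genus. Lim, Moreira and Pi \cite{LMP24} observed that the leading term of the formula is independent of $d$, and singled out the case $d=1$ in their study of the Chern filtration. We show that for $d=\pm1$ this leading term generates all of $\K_d$. For $r\leq 4$ we then compare $\K_1$ with a free vertex Lie algebra, whose size is known by work of Dotsenko and Mozgovoy \cite{DM25}, and conclude by counting dimensions.

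\subsection{Notation and conventions}
\begin{itemize}
\item We put $Y_j=x_j-x_{j+1}$ and $\Delta=\prod_{i<j}(x_i-x_j)$. The ring $A=\Q[Y_1,\ldots,Y_{r-1}]$ of translation invariant polynomials is graded by $\deg Y_j=1$. We also regard it as the ring of functions on the hyperplane $\sum x_i=0$, which gives a meaning to $x_i\in A$.
\item We identify $S$ with $A^{\Sg_r}$, sending $a_k$ to the elementary symmetric polynomial $\sigma_k$. We write $S_+$ for the augmentation ideal, $S^\vee$ for the graded dual, and $\hat S\subset \hat A$ for the completions.
\item A function $f\colon\{1,\ldots,r-1\}\to\Q$ is \emph{odd} if $f(r-j)=-f(j)$ for all $j$. The fractional part of $t$ is $\{t\}$. The function $s_d(j)\coloneqq\{jd/r\}-1/2$ is odd.
\end{itemize}

\section{Algebraic background}

\subsection{Iterated residues}
Let $\R=A[\Delta^{-1}]$. We expand elements of $\R$ in the region $|Y_1|\gg\cdots\gg|Y_{r-1}|$. Thus for $i<l$ we expand
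\[
(x_i-x_l)^{-1}=(Y_i+\cdots+Y_{l-1})^{-1}
\]
in decreasing powers of $Y_i$. We denote the constant term of the expansion by $\CT$, and the coefficient of $(Y_1\cdots Y_{r-1})^{-1}$ by $\Res$. In other words $\Res=\Res_{Y_1=0}\cdots\Res_{Y_{r-1}=0}$. Only the homogeneous component of degree $1-r$ contributes, so $\Res$ extends to $\hat A[\Delta^{-1}]$.

We define a morphism of $S$-modules
\[
\rho\colon \R\to S^\vee,\qquad \rho(F)(P)=\Res\left(PF\Delta^{2-2g}\right).
\]
We say that $F$ has \emph{depth} $j$ if it is homogeneous of degree $j+1-r$. In this case $\rho(F)$ is a functional on the degree $D-j$ piece of $S$.

\subsection{Functionals of depth one}
For $f\colon\{1,\ldots,r-1\}\to\Q$ we put
\[
F_f\coloneqq \frac{\sum_j f(j)Y_j}{Y_1\cdots Y_{r-1}}.
\]
We evaluate $\rho(F_f)$ on the following test functions. For distinct indices $i,l$ and a set $C\subset\{1,\ldots,r\}\setminus\{i,l\}$ let
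\[
\varphi(i,l,C)=\frac{(x_i-x_l)^{2|C|-1}}{\prod_{m\in C}(x_i-x_m)^2}.
\]
For $1\leq k\leq r-2$ let $\Phi_k$ be the sum of the $\varphi(i,l,C)$ over all triples with $|C|=k$. It is symmetric of degree $-1$, and $\Delta^2\Phi_k$ is a polynomial. Since $g\geq 2$, the product $\Delta^{2g-2}\Phi_k$ is an element of $S$ of degree $D-1$.

\begin{lemma}
\label{CTlemma}
For $1\leq j\leq r-1$ we have
\[
\CT(Y_j\Phi_k)=(r-j)\left[\binom{r-j-1}{k}-\binom{j-1}{k}\right].
\]
\end{lemma}
\begin{proof}
Let $\varphi=\varphi(i,l,C)$ with $C\neq\emptyset$, and let $n$ be the least element of $C\cup\{i,l\}$.

If $n\in C$, the only factor involving $Y_n$ is $(x_i-x_n)^{-2}$. So $Y_n$ occurs with exponent at most $-2$, and $\CT(Y_j\varphi)=0$.

If $n=i$, every factor is expanded in decreasing powers of $Y_i$, and $\varphi=Y_i^{-1}+O(Y_i^{-2})$. So $\CT(Y_j\varphi)$ is $1$ if $i=j$, and $0$ otherwise. There are $(r-j)\binom{r-j-1}{k}$ triples with $n=i=j$ and $|C|=k$.

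If $n=l$, let $l'$ be the least element of $C\cup\{i\}$. The variables $Y_l,\ldots,Y_{l'-1}$ occur only in the numerator of $\varphi$. We may therefore set them equal to zero in $\varphi$ without changing $\CT(Y_j\varphi)$. This replaces $x_l$ by $x_{l'}$, and turns $\varphi$ into $0$ if $l'=i$, and into $\varphi(i,l',C\setminus\{l'\})$ if $l'\in C$. Repeating this step, we obtain zero unless $l<m<i$ for all $m\in C$. In that case we arrive at $-(x_{\max C}-x_i)^{-1}$, so that $\CT(Y_j\varphi)$ is $-1$ if $\max C=j$, and $0$ otherwise. There are $\binom{j-1}{k}(r-j)$ such triples with $\max C=j$ and $|C|=k$.
\end{proof}

\begin{corollary}
\label{inj}
If $f$ is odd, then
\begin{equation}
\label{eval}
\rho(F_f)(\Delta^{2g-2}\Phi_k)=-r\sum_{j=1}^{r-1}f(j)\binom{j-1}{k}.
\end{equation}
In particular, the linear map $f\mapsto\rho(F_f)$ is injective on odd functions.
\end{corollary}
\begin{proof}
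Let $o(j)$ be the expression in square brackets in Lemma \ref{CTlemma}. It is odd, so $f(j)o(j)$ is invariant under $j\mapsto r-j$. Hence the left hand side of \eqref{eval} is
\[
\sum_j (r-j)f(j)o(j)=\frac r2\sum_j f(j)o(j)=-r\sum_jf(j)\binom{j-1}{k}.
\]
An odd function also satisfies $\sum_j f(j)=0$. Injectivity follows, since the functions $\binom{j-1}{k}$ for $0\leq k\leq r-2$ form a basis of the functions on $\{1,\ldots,r-1\}$.
\end{proof}

\subsection{Alternal functions}
\label{altsec}
Let $\Lie_r$ be the multilinear part of the free Lie algebra on $X_1,\ldots,X_r$, considered inside the free associative algebra. For $w\in\Sg_r$ and $F\in\R$ we write
\begin{gather*}
F^w=F(x_{w(1)},\ldots,x_{w(r)}),\qquad X_w=X_{w(1)}\cdots X_{w(r)},\\
\ell_w=[X_{w(1)},[X_{w(2)},\ldots,[X_{w(r-1)},X_{w(r)}]\ldots]].
\end{gather*}
Following \'Ecalle's terminology, we call $F$ \emph{alternal} if $\sum_w F^wX_w\in \R\otimes\Lie_r$. We denote by $\Alt$ the $S$-module of alternal elements of $\Delta^{-1}A$. For any $F\in\R$ there is a unique function $\Dy F$, necessarily alternal, such that
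\[
\sum_w F^w\ell_w=\sum_w(\Dy F)^wX_w.
\]

\begin{lemma}
\label{Dynkin}
The map $\Dy\colon\Delta^{-1}A\to\Alt$ is surjective, and $\rho\circ\Dy=r\rho$. In particular $\rho(\Alt)=\rho(\Delta^{-1}A)$.
\end{lemma}
\begin{proof}
By the Dynkin--Specht--Wever theorem \cite{Reu93}, the linear map $X_w\mapsto\ell_w$ acts on $\Lie_r$ as multiplication by $r$. So $\Dy F=rF$ for alternal $F$, and for arbitrary $F$ we have
\begin{equation}
\label{DSW}
\sum_w(\Dy F)^w\ell_w=r\sum_wF^w\ell_w.
\end{equation}
The number $\Res\Psi$ is the integral of $(2\pi i)^{1-r}\Psi\, dY_1\cdots dY_{r-1}$ over a torus $|Y_1|\gg\cdots\gg|Y_{r-1}|$ in the configuration space of $r$ points in $\mathbb{C}$, taken modulo translation. The degree $r-1$ homology of this space is $\Lie_r\otimes\sgn$, and our torus represents $\ell_{\mathrm{id}}$; see \cite{Coh76,Sin13}. As $dY_1\cdots dY_{r-1}$ also transforms by $\sgn$, integration gives a linear map $\R\otimes\Lie_r\to\Q$ sending $\Psi^w\ell_w$ to $\Res\Psi$ for every $w$. Multiply \eqref{DSW} by the symmetric function $P\Delta^{2-2g}$ and apply this map. We obtain $\rho(\Dy F)(P)=r\rho(F)(P)$.
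\end{proof}

The next fact is well known.

\begin{lemma}
\label{PT}
The function $(Y_1\cdots Y_{r-1})^{-1}$ is alternal.
\end{lemma}
\begin{proof}
As a function of $x_r$, the sum $\sum_w X_w/\prod_j(x_{w(j)}-x_{w(j+1)})$ vanishes at infinity and has only simple poles. Its residue at $x_r=x_i$ is the analogous sum in $r-1$ letters, with $X_i$ replaced by $[X_r,X_i]$. The claim follows by induction.
\end{proof}

The map $F\mapsto\Delta\sum_w F^wX_w$ identifies $\Alt$ with $(A\otimes\Lie_r\otimes\sgn)^{\Sg_r}$. So $\Alt$ is a free $S$-module, with one generator of depth $k-\binom{r-1}{2}$ for each fake degree $k$ of $\Lie_r\otimes\sgn$. For $r=2,3,4$ this representation is $V_{(2)}$, $V_{(2,1)}$ and $V_{(3,1)}\oplus V_{(2,1,1)}$, with fake degrees $(0)$, $(1,2)$ and $(1,2,3,3,4,5)$ respectively. The generators of $\Alt$ therefore have depths
\begin{equation}
\label{gens}
(0)\ \text{ if } r=2,\qquad (0,1)\ \text{ if } r=3,\qquad (-2,-1,0,0,1,2)\ \text{ if } r=4.
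\end{equation}

\section{Quiver background}

\subsection{Kac polynomials}
Hua's formula \cite{Hua00} reads
\[
\sum_{n\geq1}\kac_{g,n}(q)T^n=(q-1)\Log\sum_\lambda\frac{q^{(g-1)\sum_i(\lambda'_i)^2}}{\prod_i\prod_{k=1}^{m_i(\lambda)}(1-q^{-k})}T^{|\lambda|}.
\]
Here $\Log$ is the plethystic logarithm, $\lambda'$ is the conjugate of the partition $\lambda$, and $m_i(\lambda)$ is the multiplicity of $i$ in $\lambda$.

\begin{lemma}
\label{Kaclow}
For $0\leq j\leq 2g-2$, the coefficient of $q^{D-j}$ in $q^{(g-1)r^2+1}\kac_{g,r}(q^{-1})$ is the coefficient of $q^{j+1}$ in
\begin{equation}
\label{neck}
\frac{1-q}{r}\sum_{e\mid r}\mu(e)(1-q^e)^{-r/e}.
\end{equation}
For $j=1$ it equals $\lfloor(r-1)/2\rfloor$.
\end{lemma}
\begin{proof}
The coefficient in question is that of $q^{j+1}$ in $q^{-(g-1)r}\kac_{g,r}(q)$. Substitute $T\mapsto q^{1-g}T$ in Hua's formula and expand at $q=0$. A partition with at least two parts contributes a multiple of $q^{2(g-1)}\cdot q^2$. So modulo $q^{2g}$ the sum over partitions is
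\[
1-\frac{q}{1-q}\cdot\frac{T}{1-T}=\frac{1-T/(1-q)}{1-T}.
\]
For a power series $h(q)$, the coefficient of $T^r$ in $\Log\left((1-hT)^{-1}\right)$ is $\frac1r\sum_{e\mid r}\mu(e)h(q^e)^{r/e}$. This gives the first claim. The coefficient of $q^2$ in \eqref{neck} is $(r-1)/2$ for odd $r$, and $(r-2)/2$ for even $r$.
\end{proof}

We will also need the following values at $q=1$; see \cite{HeRV09}:
\begin{equation}
\label{Kacone}
\begin{gathered}
\kac_{g,2}(1)=g,\qquad \kac_{g,3}(1)=4\tbinom g2+g=g(2g-1),\\
\kac_{g,4}(1)=32\tbinom g3+20\tbinom g2+g=\tfrac13g(2g-1)(8g-5).
\end{gathered}
\end{equation}

\subsection{Donaldson--Thomas invariants}
Let $\DT_r$ be the numerical Donaldson--Thomas invariant of the quiver with one vertex and $2g$ loops. By Reineke's formula \cite{Rei12},
\[
\DT_r=\frac1{r^2}\sum_{e\mid r}\mu(r/e)(-1)^{r-e}\binom{2ge-1}{e-1}.
\]
Thus $\DT_2=g$, $\DT_3=g(2g-1)$ and $\DT_4=\frac23g(2g-1)(4g-1)$. Comparing with \eqref{Kacone}, we find
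\begin{equation}
\label{DTKac}
\DT_2=\kac_{g,2}(1),\qquad \DT_3=\kac_{g,3}(1),\qquad \DT_4-\tbinom{2g}{2}=\kac_{g,4}(1).
\end{equation}

Let $\Lambda_n=\Q[x_1,\ldots,x_n]^{\Sg_n}$, so that $S\subset\Lambda_r$ is the kernel of $\sum_i\partial/\partial x_i$. The space $V=\bigoplus_n\Lambda_n^\vee$ is the graded dual of the cohomological Hall algebra of the $2g$-loop quiver.

\begin{theorem}[Dotsenko--Mozgovoy \cite{DM25}]
\label{DM}
The space $V$ is a vertex superalgebra generated by an odd element $\psi\in\Lambda_1^\vee$, with
\[
\langle\psi(x_1)\cdots\psi(x_n)\mathbf 1,P\rangle=\pm P\prod_{i<j}(x_i-x_j)^{1-2g}\qquad\text{for } P\in\Lambda_n,
\]
where the sign depends only on $n$, and we expand in the region $|x_1|\gg\cdots\gg|x_n|$. It is the universal enveloping vertex algebra of the vertex Lie subalgebra $C=\bigoplus_n C_n$ generated by $\psi$. If $\partial$ denotes the translation operator, then $\dim C_r/\partial C_r=\DT_r$.
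\end{theorem}

\begin{corollary}
\label{DTcor}
We have $\dim\rho(\Alt)=\DT_r$.
\end{corollary}
\begin{proof}
The operator $\partial$ is the transpose of $\sum_i\partial/\partial x_i$, so the restriction map $\Lambda_r^\vee\to S^\vee$ has kernel $\partial\Lambda_r^\vee$. The space $C_r$ is spanned over $\Q[\partial]$ by the elements
\[
v_{\mathbf n}=\psi_{(n_1)}\cdots\psi_{(n_{r-1})}\psi,\qquad n_i\geq0.
\]
By Theorem \ref{DM}, the element $v_{\mathbf n}$ restricts to $\pm\rho\left(\Delta^{-1}\prod_{i<r}(x_i-x_r)^{n_i}\right)$. So the image of $C_r$ in $S^\vee$ is $\rho(\Delta^{-1}A)=\rho(\Alt)$.

It remains to show that $C_r\cap\partial\Lambda_r^\vee=\partial C_r$. For this we use the transpose of the Heisenberg action on the cohomological Hall algebra from \cite[\S4]{Dav22}. Let $e$ be the transpose of multiplication by $\sum_i x_i$. It is locally nilpotent, it satisfies $[e,\partial]=r$, and it sends each $v_{\mathbf n}$ to a sum of elements of the same form. So $\Lambda_r^\vee/C_r$ is a module over the Weyl algebra on which $e$ acts locally nilpotently. Such a module is free over $\Q[\partial]$. In particular $\partial$ is injective on it, as required.
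\end{proof}

\section{A residue description of $\PH(\N_{r,d})$}

\subsection{The Jeffrey--Kirwan formula}
By Atiyah and Bott \cite{AB83}, the rational cohomology of $\N_{r,d}$ is generated by the K\"unneth components $a_k$, $b_k^i$, $f_k$ of the characteristic classes of the universal bundle, where $2\leq k\leq r$ and $1\leq i\leq 2g$. These have cohomological degrees $2k$, $2k-1$ and $2k-2$.

\begin{theorem}[{\cite[Thm.~9.12]{JK98}}]
\label{JK}
Let $\delta_3,\ldots,\delta_r$ be formal variables. Set $Q=\sigma_2+\sum_{k\geq3}\delta_k\sigma_k$ and $\eta_j=\partial Q/\partial x_j-\partial Q/\partial x_{j+1}$. For each monomial $M$ in the classes $b_k^i$ there is a polynomial $\Theta_M\in S[\delta_3,\ldots,\delta_r]$ such that for all $P\in S$
\[
\int_{\N_{r,d}}PM\exp\Big(f_2+\sum_{k\geq3}\delta_kf_k\Big)=\Res\left(\frac{P\,\Theta_M}{\Delta^{2g-2}}\prod_{j=1}^{r-1}\frac{e^{\{jd/r\}\eta_j}}{e^{\eta_j}-1}\right).
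\]
The value of $\Theta_1$ at $\delta=0$ is a nonzero constant.
\end{theorem}

Up to a constant, $\Theta_M$ is the integral over the torus $T^{2g}$ that appears in \cite{JK98}. It is symmetric because its integrand, and the orientation of $T^{2g}$, are Weyl invariant. The polynomial $\Theta_1$ is a multiple of the $g$th power of the Hessian determinant of $Q$. The formula in \cite{JK98} also involves a sum over $\Sg_{r-1}$. Its terms coincide, since the vector in the exponent is reduced to the fundamental domain for the root lattice, where its coordinates are $\{jd/r\}$.

\subsection{The modules $\K_d$}
We call a power series $\xi\in\hat S[[x]]$ \emph{admissible} if its coefficient of $x$ is a unit in $\hat S$. In that case $\eta_j\coloneqq\xi(x_j)-\xi(x_{j+1})$ is $Y_j$ times a unit of $\hat A$, and we may define
\[
K_d(\xi)\coloneqq\prod_{j=1}^{r-1}\frac{e^{\{jd/r\}\eta_j}}{e^{\eta_j}-1}=\sum_{n\geq0}K_d^{(n)}(\xi)\ \in\ (Y_1\cdots Y_{r-1})^{-1}\hat A.
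\]
Here $K_d^{(n)}$ is the part of degree $n+1-r$ in the variables $\eta_j$. The first two terms are
\begin{equation}
\label{K01}
K^{(0)}(\xi)=\frac1{\eta_1\cdots\eta_{r-1}},\qquad K_d^{(1)}(\xi)=\frac{\sum_js_d(j)\eta_j}{\eta_1\cdots\eta_{r-1}}.
\end{equation}

\begin{definition}
We denote by $\K_d\subset\R$ the $S$-submodule generated by the homogeneous components of $K_d(\xi)$ for all admissible $\xi$. We define $\K^{(0)}$ in the same way, using $K^{(0)}(\xi)$.
\end{definition}

\begin{lemma}
\label{genlemma}
For $1\leq k\leq r-1$ let $p_k\in S[x]$ be homogeneous and monic of degree $k$, where $\deg x=1$. Put $\xi_t=p_1+\sum_{k=1}^{r-2}t_kp_{k+1}$, and let $\kappa_{n,\nu}$ be the coefficient of the monomial $t^\nu$ in $K_d^{(n)}(\xi_t)$. Then $\kappa_{n,\nu}$ has depth $n+\sum_k k\nu_k$. The elements $\kappa_{n,\nu}$ generate $\K_d$, and the elements $\kappa_{0,\nu}$ generate $\K^{(0)}$.
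\end{lemma}
\begin{proof}
The statement about depth holds because $\xi_t$ is homogeneous of degree one when $t_k$ is given degree $-k$.

Let $\xi$ be admissible. Its remainder on division by $\prod_i(x-x_i)$ takes the same values at the $x_i$. The remainder is again admissible, since the lower coefficients of $\prod_i(x-x_i)$ lie in $S_+$. We can therefore write it as $v_0+v\xi_t$, with $v_0,t_k\in\hat S$ and $v\in\hat S^\times$. Then
\begin{equation}
\label{expand}
K_d(\xi)=\sum_{n,\nu}v^{n+1-r}t^\nu\kappa_{n,\nu}.
\end{equation}
Only finitely many $\kappa_{n,\nu}$ have depth below a given bound, so each homogeneous component of \eqref{expand} is an $S$-linear combination of them.

Conversely, take $\xi=v\xi_t$ with $v$ and the $t_k$ rational. The depth $j$ component of \eqref{expand} is a Laurent polynomial in $v,t$, whose coefficients are the $\kappa_{n,\nu}$ of depth $j$. Letting $v$ and $t$ vary, we see that these lie in $\K_d$. The proof for $\K^{(0)}$ is the same.
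\end{proof}

\begin{proposition}
\label{dual}
The subspace $\PH(\N_{r,d})^\vee=I_{r,d}^\perp$ of $S^\vee$ is equal to $\rho(\K_d)$.
\end{proposition}
\begin{proof}
We have $\partial\sigma_{k+1}/\partial x_i=(-1)^kp_k(x_i)$, where $p_k=\sum_{l=0}^k(-1)^l\sigma_lx^{k-l}$. With this choice of $p_k$, the product over $j$ in Theorem \ref{JK} is $K_d(-\xi_t)$, where $t_k=\pm\delta_{k+2}$. Its coefficient of $t^\nu$ is $\sum_n\pm\kappa_{n,\nu}$, and the terms of this sum have distinct depths.

By Poincar\'e duality, $I_{r,d}^\perp$ is spanned by the functionals $P\mapsto\int Pu$, where $u$ runs through the monomials in the Atiyah--Bott generators. By Theorem \ref{JK} and Lemma \ref{genlemma}, these lie in $\rho(\K_d)$.

For the other inclusion take $M=1$. As $\Theta_1$ is invertible in $S[[\delta]]$, we may replace $P$ by $P\Theta_1^{-1}$ in Theorem \ref{JK}. For homogeneous $P\in I_{r,d}$ the left hand side vanishes, and so $\rho(\kappa_{n,\nu})(P)=0$ for all $n,\nu$. Since $I_{r,d}^\perp$ is an $S$-module, it contains $\rho(\K_d)$.
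\end{proof}

In degree $\pm1$, the exponentials can be removed by a change of coordinate.

\begin{proposition}
\label{degone}
For all $d$ coprime to $r$ we have $\K_{-d}=\K_d\supset\K^{(0)}$. Moreover $\K_1=\K^{(0)}\subset\Alt$.
\end{proposition}
\begin{proof}
The first equality holds because $K_{-d}(\xi)=(-1)^{r-1}K_d(-\xi)$. The inclusion $\K_d\supset\K^{(0)}$ follows from Lemma \ref{genlemma}.

The constant term of $\xi$ plays no role, so assume that it is zero. Put $\xi_i=\xi(x_i)$ and $\bar\xi=\frac1r\sum_i\xi_i\in\hat S$. We have $\sum_j(1-j/r)\eta_j=\xi_1-\bar\xi$, and therefore
\[
K_{-1}(\xi)=e^{\xi_1-\bar\xi}\prod_{j=1}^{r-1}\frac{e^{\xi_{j+1}}}{e^{\xi_j}-e^{\xi_{j+1}}}=e^{(r-1)\bar\xi}\,K^{(0)}(e^\xi-1).
\]
The first factor on the right is a unit of $\hat S$, and $\xi\mapsto e^\xi-1$ is a bijection of the set of admissible series without constant term. Hence $\K_{-1}=\K^{(0)}$.

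Finally, the substitution $x_i\mapsto\xi(x_i)$ commutes with permutations. So the homogeneous components of $K^{(0)}(\xi)$ are alternal, by Lemma \ref{PT}.
\end{proof}

\section{Proofs of main results}
From now on we apply Lemma \ref{genlemma} with $p_k=x^k$.

\begin{theorem}
\label{depthone}
Let $r\geq3$. Then $\PH^{D-1}(\N_{r,d})$ has dimension $1$ if $d\equiv\pm1\bmod r$, and dimension $2$ otherwise. We have $I_{r,d}\subset I_{r,1}$, and $I_{r,d}=I_{r,d'}$ if and only if $d'\equiv\pm d\bmod r$.
\end{theorem}
\begin{proof}
Propositions \ref{dual} and \ref{degone} give $I_{r,-d}=I_{r,d}\subset I_{r,1}$.

Since $S$ is zero in degree one, the depth one part of $\K_d$ is spanned by the two generators of depth one. By \eqref{K01}, the first is $K_d^{(1)}(x)=F_{s_d}$. The second is the coefficient of $t_1$ in $K^{(0)}(x+t_1x^2)$, namely
\[
-\frac{\sum_j(x_j+x_{j+1})}{Y_1\cdots Y_{r-1}}=\frac{x_1+x_r}{Y_1\cdots Y_{r-1}}=-2F_{s_1}.
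\]
Here we have used $\sum_i x_i=0$. By Proposition \ref{dual} and Corollary \ref{inj}, the map $f\mapsto\rho(F_f)$ is an isomorphism
\begin{equation}
\label{span}
\Q s_1+\Q s_d\ \cong\ \PH^{D-1}(\N_{r,d})^\vee,
\end{equation}
and the ideal $I_{r,d}$ determines the space of functions $\Q s_1+\Q s_d$.

Assume, as we may, that $0<d,d'<r$. For $1\leq j\leq r-2$ we have
\[
s_d(j+1)-s_d(j)=d/r-e_d(j),\qquad e_d(j)\coloneqq\lfloor(j+1)d/r\rfloor-\lfloor jd/r\rfloor\in\{0,1\}.
\]
The sum of the $e_d(j)$ is $d-1$. So $e_d$ is constant if and only if $d\in\{1,r-1\}$. Since $s_{r-1}=-s_1$, it follows that $s_d\in\Q s_1$ exactly for these two values of $d$. This proves the formula for the dimension.

Now suppose that $I_{r,d}=I_{r,d'}$. If one of $d,d'$ lies in $\{1,r-1\}$, then by the dimension formula so does the other. Otherwise $e_d$ and $e_{d'}$ are nonconstant, and the relation $s_{d'}\in\Q s_1+\Q s_d$ shows that $e_{d'}$ is an affine function of $e_d$. So $e_{d'}=e_d$ or $e_{d'}=1-e_d$. Summing over $j$ gives $d'=d$ or $d'=r-d$.
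\end{proof}

\begin{example}
\label{five}
For $r=5$ we have $s_1=\frac1{10}(-3,-1,1,3)$ and $s_2=\frac1{10}(-1,3,-3,1)$. Put
\[
P=\Delta^{2g-2}(3\Phi_1-10\Phi_3)\in\Q[a_2,a_3,a_4,a_5].
\]
By \eqref{eval} we have $\rho(F_{s_1})(P)=0$ and $\rho(F_{s_2})(P)=5$. So by \eqref{span} the class $P$ vanishes on $\N_{5,1}$ but not on $\N_{5,2}$. Since $J_{5,1}=J_{5,2}\subset I_{5,2}$, it is a nonzero element of the kernel of \eqref{restr} for $(r,d)=(5,1)$.
\end{example}

\begin{theorem}
\label{growth}
The dimension of $\PH^{D-j}(\N_{r,d})$ is at most the coefficient of $q^j$ in $\prod_{k\geq1}(1-q^k)^{-2}$. For fixed $g$ and $1\leq j\leq 2g-2$, the dimension of $\PH^{D-j}(\M_{r,d})$ is asymptotic to $r^j/(j+1)!$ as $r\to\infty$.
\end{theorem}
\begin{proof}
By Lemma \ref{genlemma}, the Hilbert series of $\K_d$, graded by depth, is bounded coefficientwise by
\[
\frac1{1-q}\prod_{k=1}^{r-2}\frac1{1-q^k}\prod_{k=2}^r\frac1{1-q^k}.
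\]
The first claim follows from Proposition \ref{dual}. For the second we use Theorem \ref{SV} and Lemma \ref{Kaclow}. The term $e=1$ of \eqref{neck} contributes $\frac1r\binom{r+j-1}{j+1}$ to the coefficient of $q^{j+1}$. The terms with $2\leq e\leq j+1$ contribute $O(r^{(j-1)/2})$, and the others contribute nothing.
\end{proof}

We turn to low ranks, where $\K_1$ is close to $\Alt$.

\begin{proposition}
\label{rank3}
If $r\leq3$, then $\K_1=\Alt$.
\end{proposition}
\begin{proof}
The submodule $\K_1\subset\Alt$ contains $1/Y_1$ if $r=2$. If $r=3$ it contains $1/(Y_1Y_2)$ and $(x_1+x_3)/(Y_1Y_2)$, which are linearly independent over $S$. By \eqref{gens}, these elements generate a submodule with the same Hilbert series as $\Alt$.
\end{proof}

Now let $r=4$. Regarding elements of $A$ as translation invariant polynomials, we define
\[
\pi\colon\Alt\to\Q[u,v],\qquad \pi(F)=(\Delta F)(0,u,0,v).
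\]
Let $W\subset\Q[u,v]$ be the space of antisymmetric polynomials.

\begin{lemma}
\label{pilemma}
We have $\pi(\Alt)=W$, and $\pi(\Alt\cap\ker\rho)$ has codimension at most $\binom{2g}2$ in $W$.
\end{lemma}
\begin{proof}
For $E\in A$ put $E^+(x_1,x_2,x_3,x_4)=E(x_1,x_2,x_3,x_4)+E(x_1,x_2,x_4,x_3)$. We record the order of the arguments of a function by their indices. Expanding the bracket $\ell_w$ gives
\[
\Dy F=F_{1234}-F_{1243}-F_{1423}+F_{1432}-F_{4123}+F_{4132}+F_{4312}-F_{4321},
\]
and hence
\[
\Delta\cdot\Dy(E/\Delta)=E^+_{1234}-E^+_{1423}+E^+_{4123}-E^+_{4312}.
\]
The last two terms cancel when $x_1=x_3$, so
\[
\pi(\Dy(E/\Delta))=E^+(0,u,0,v)-E^+(0,v,0,u).
\]
By Lemma \ref{Dynkin} it follows that $\pi(\Alt)\subset W$. Now take
\[
E=\tfrac12(x_2-x_1)^i(x_3+x_4-2x_1)^j(x_3-x_4)^{2n}.
\]
Then $\pi(\Dy(E/\Delta))=u^iv^{j+2n}-v^iu^{j+2n}$. The case $n=0$ shows that $\pi(\Alt)=W$.

If $n=g$, the function $E\Delta^{1-2g}$ has no pole along $Y_3=0$, so $\rho(E/\Delta)=0$. By Lemma \ref{Dynkin}, $\Dy(E/\Delta)$ then lies in $\ker\rho$. So $W/\pi(\Alt\cap\ker\rho)$ is spanned by the elements $u^iv^j-v^iu^j$ with $0\leq i<j<2g$.
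\end{proof}

\begin{proposition}
\label{rank4}
If $r=4$, then $\K_1=\ker\pi$.
\end{proposition}
\begin{proof}
Elements of $\K_1$ have no pole along $x_1=x_3$, so $\K_1\subset\ker\pi$. By \eqref{gens} and Lemma \ref{pilemma}, the Hilbert series of $\ker\pi$, graded by depth, is
\[
\frac{q^{-2}}{(1-q)(1-q^2)^2}-\frac{q^{-2}}{(1-q)(1-q^2)}=\frac{1+q+2q^2+q^3+q^4}{(1-q^2)(1-q^3)(1-q^4)}.
\]
So it is enough to find elements of $\K_1$ of depths $0,1,2,2,3,4$ that are linearly independent over $S$.

We use the coordinates $\alpha=x_1+x_2$, $\beta=x_2+x_3$, $\gamma=x_1+x_3$ on the hyperplane $\sum x_i=0$. The polynomials $\alpha^2+\beta^2+\gamma^2=\sum x_i^2$ and $\alpha\beta\gamma=-\sigma_3$ lie in $S_+$, and
\[
(Y_1,Y_2,Y_3)=(\gamma-\beta,\ \alpha-\gamma,\ \gamma+\beta),\qquad \Delta=\pm(\alpha^2-\beta^2)(\alpha^2-\gamma^2)(\beta^2-\gamma^2).
\]
Put $m_j=x_j+x_{j+1}$, so that $(m_1,m_2,m_3)=(\alpha,\beta,-\alpha)$, and put $h_j=\frac34m_j^2+\frac14Y_j^2$. Then
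\[
Y_1Y_2Y_3\,K^{(0)}(x+t_1x^2+t_2x^3)=\prod_{j=1}^3\frac1{1+t_1m_j+t_2h_j}.
\]
At $t_2=0$ this is $(1-t_1^2\alpha^2)^{-1}(1+t_1\beta)^{-1}$. So the coefficients of $1,t_1,t_1^2,t_1^3$ are
\[
1,\qquad-\beta,\qquad\alpha^2+\beta^2,\qquad-\beta(\alpha^2+\beta^2).
\]
Writing dots for polynomials in $\alpha^2,\beta^2,\gamma^2$, the coefficients of $t_2$ and $t_1^2t_2$ are
\begin{align*}
-\textstyle\sum_jh_j&=\tfrac12\alpha\gamma+\cdots,\\
-\textstyle\sum_jh_j(\alpha^2+\beta^2+\beta m_j+m_j^2)&=\tfrac12\alpha\gamma(\alpha^2+5\beta^2)+\cdots.
\end{align*}
Up to nonzero scalars, the images of these six polynomials in $A/S_+A$ are
\begin{equation}
\label{six}
1,\qquad\beta,\qquad\gamma^2,\qquad\beta\gamma^2,\qquad\alpha\gamma+\cdots,\qquad\alpha^3\gamma+\cdots.
\end{equation}

Each of the displayed monomials divides $\alpha^4\gamma^2$ or $\beta^2\gamma^4$. Considered as constant coefficient differential operators, these last two monomials do not annihilate $\Delta$, whereas $S_+$ does. So all the displayed monomials are nonzero in $A/S_+A$. The Klein four-group in $\Sg_4$ changes the signs of two of $\alpha,\beta,\gamma$. It fixes $\gamma^2$ and the omitted terms, and acts on $\alpha\gamma$ and $\alpha^3\gamma$ by a nontrivial character. Taking degrees into account, we conclude that the elements \eqref{six} are linearly independent. Since $A$ is free over $S$, the six polynomials are linearly independent over $S$.
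\end{proof}

\begin{theorem}
\label{main}
The restriction map \eqref{restr} is an isomorphism if $r\leq4$, and then \textup{(H1)--(H3)} hold. It is not injective if $r\geq6$, or if $r=5$ and $d\equiv\pm1\bmod5$.
\end{theorem}
\begin{proof}
If $r\leq4$ then $d\equiv\pm1\bmod r$, so $\dim\PH(\N_{r,d})=\dim\rho(\K_1)$ by Propositions \ref{dual} and \ref{degone}. For $r\leq3$ this equals $\DT_r$, by Proposition \ref{rank3} and Corollary \ref{DTcor}. For $r=4$, Proposition \ref{rank4} gives
\[
\rho(\Alt)/\rho(\K_1)\cong W/\pi(\Alt\cap\ker\rho),
\]
and so $\dim\rho(\K_1)\geq\DT_4-\binom{2g}2$ by Lemma \ref{pilemma} and Corollary \ref{DTcor}. In all three cases, \eqref{DTKac} and Theorem \ref{SV} yield
\[
\dim\PH(\N_{r,d})\geq\kac_{g,r}(1)=\dim\PH(\M_{r,d}).
\]
The surjection \eqref{restr} is therefore an isomorphism. Statement (H2) follows, and (H3) follows from Theorem \ref{SV}.

By Theorem \ref{SV} and Lemma \ref{Kaclow}, the dimension of $\PH^{D-1}(\M_{r,d})$ is $\lfloor(r-1)/2\rfloor$. This is $2$ for $r=5,6$, and at least $3$ for $r\geq7$. For $r=6$ we necessarily have $d\equiv\pm1$. So in each of the stated cases it exceeds the dimension of $\PH^{D-1}(\N_{r,d})$ found in Theorem \ref{depthone}.
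\end{proof}

\end{document}
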